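\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ad}{ad}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fC}{\mathfrak C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\Kb}{{\overline K}}
\newcommand{\ploc}{\pi^{\mathrm{loc}}}

\begin{document}

\title[Inseparable embedding problems]{Embedding problems for the local fundamental group scheme of an affine curve}
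\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which embedding problems for solvable-by-height-one infinitesimal group schemes have a surjective solution over an affine curve, in every positive characteristic. For these group schemes we deduce the strong form of the purely inseparable Abhyankar conjecture. Over a countable algebraically closed field, the corresponding quotient of the fundamental group scheme is determined by one integer.
\end{abstract}

\maketitle

\section{Introduction}

This paper proves an analogue, for infinitesimal group schemes, of Pop's theorem \cite{pop} on embedding problems over affine curves.

We first recall the \'etale case. Let $U$ be a smooth connected affine curve over an algebraically closed field $k$ of characteristic $p>0$. Raynaud \cite{ray} and Harbater \cite{har} proved Abhyankar's conjecture, which lists the finite quotients of $\pi_1(U)$. Harbater showed moreover that they are realized by covers which are tame at all points at infinity but one. Pop showed that a given Galois cover can be enlarged along any extension with quasi-$p$ kernel, with no new branch point.

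Torsors under infinitesimal group schemes are classified by the local quotient $\ploc(U)$ of Nori's fundamental group scheme. Put
$$r(U)\,=\,\dim_{\mathbb F_p}H^1(U,\mu_p)\,,\qquad d(G)\,=\,\dim_{\mathbb F_p}\Hom(G,\mu_p)\,.$$
Otabe asked whether every infinitesimal $G$ with $d(G)\leq r(U)$ is a quotient of $\ploc(U)$ \cite[Question 3.3]{ot1}. He then asked for the strong form, with tame ramification outside one point \cite[Question 1.6]{ot2}. He treated Frobenius kernels of simply connected semisimple groups in \cite{ot1}, and solvable groups, by way of embedding problems, in \cite{ot2}. Otabe, Tonini and Zhang \cite{otz} realized the non-commutative simple groups over $\mathbb A^1$ for $p>5$, using the classification of simple Lie algebras. To solve embedding problems one has to handle twisted forms of such groups, and no classification is available for $p=2,3$.

Section \ref{sec:tori} contains the group theory that we use in place of a classification. We let a torus vary in a non-commutative minimal normal subgroup $M$, and consider the nilpotent parts of the root vectors for one well chosen root. A supplement of $M$ containing all of them is either the whole group or a maximal subgroup of a very special kind (Proposition \ref{prop:stuck}). The tools are Winter's switching of tori \cite{win}, developed by Premet \cite{pre}, and the scheme of tori with its symmetry group \cite{fv,bfs}.

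In Section \ref{sec:emb}, we lift a given torsor to the centralizer of a torus which moves with the point of the curve, and then twist the lift along at most two commutative subgroups. This gives our main result, Theorem \ref{thm:main}. It applies in particular when $G$ is \emph{solvable-by-height-one}, that is, has a solvable normal subgroup with quotient of height at most one. In that case it says that a surjection from $\ploc(U)$ onto a quotient of $G$ lifts to a surjection
$$\ploc(U)\,\longrightarrow\, G$$
if and only if $d(G)\leq r(U)$, and that tameness can be preserved along any proper subset of the points at infinity. Otabe's strong form follows for these groups (Corollary \ref{cor:strong}). For countable $k$, it also follows that the maximal pro-(solvable-by-height-one) quotient of $\ploc(U)$ depends only on $r(U)$ (Corollary \ref{cor:iso}).

We do not settle Otabe's questions for all infinitesimal groups. The hypothesis on the height enters only through Lemma \ref{lem:frattini}, but that lemma is false without it (Remark \ref{rem:height}).

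\section{Preliminaries}\label{sec:prelim}

The field $k$ is algebraically closed of characteristic $p>0$. The letter $G$ denotes an infinitesimal, that is finite and connected, group scheme over $k$. Subgroups are closed subgroup schemes, and cohomology is fppf cohomology.

Over any $k$-scheme, we use the dictionary between finite locally free restricted Lie algebras and the associated group schemes of height at most one \cite[VII$_{\mathrm A}$, \S7]{sga3}. A vector bundle $V$ with zero bracket and zero $p$-map corresponds to its Frobenius kernel $\alpha_V$. We write $\langle x\rangle$ for the restricted subalgebra generated by $x$, and call $x$ toral if $x^{[p]}=x$. Over a perfect field there is a Jordan decomposition $x=x_s+x_n$ inside $\langle x\rangle$, with $x_s\in\langle x^{[p]}\rangle$. It is linear on any commutative subalgebra.

A chief factor of $G$ is a minimal normal subgroup of a quotient of $G$. Let $M$ be a minimal normal subgroup of $G$. It equals its Frobenius kernel, and $\fm=\Lie M$ has no $G$-stable restricted subalgebra other than $0$ and $\fm$. If $M$ is commutative, the span of the $p$-th powers in $\fm$ is $0$ or $\fm$. Hence either $M=\alpha_V$, or $M$ is of multiplicative type, in which case it is central and $M=\mu_p$. If $M$ is not commutative, its centre is trivial and it is not solvable.

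Let $C=\spec R$ be a smooth connected affine curve with function field $K$. Let $D\subset C$ be a finite set, possibly empty, and put $U=C\setminus D$. If the completion of $U$ has $p$-rank $\gamma$ and $n$ points at infinity, Kummer theory gives $r(U)=\gamma+n-1$.

We have $\Hom(\ploc(U),G)=H^1(U,G)$, see \cite[\S2]{rtz}. The image $\Mon(P)$ of the homomorphism attached to a torsor $P$ is the smallest subgroup to which $P$ reduces. It can be computed as follows. Since $P\to U$ is a finite universal homeomorphism, it has a unique section over $U'=\spec\cO(U)^{1/q}$ when $q$ is a large power of $p$. This gives a cocycle
$$c_P\,:\,U'\times_UU'\,\longrightarrow\, G\,,$$
and $\Mon(P)$ is the smallest subgroup through which $c_P$ factors. In particular it depends only on $P_K$.

For a $G$-module $V$, let $V^P$ be the associated vector bundle. The section above identifies $V^P$ with the constant bundle $V$ over the perfection of $U$, hence at all $k$-points of $U$ and over $\Kb$. We always make these identifications.

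Let $\fC_j$ be the stack of $p^j$-th roots of $C$ along $D$. It is smooth and contains $U$ as a dense open subset. We call a torsor on $U$ \emph{tame along $D$}, or simply tame, if it extends to some $\fC_j$; see \cite{bb,ot2} for this point of view. If $D$ is empty, this is no condition. Every $\mu_p$-torsor is tame, because divisors supported on $D$ become divisible by $p$ on $\fC_1$. If $P$ is a torsor on $\fC_j$, a section of the finite morphism $P/H\to\fC_j$ over $U$ extends by normality. So reductions of tame torsors are tame, and tame torsors are classified by a quotient $\ploc(C,D)$ of $\ploc(U)$.

\section{Tori in a minimal normal subgroup}\label{sec:tori}

In this section, $M$ is a non-commutative minimal normal subgroup of $G$ with Lie algebra $\fm$, and \emph{$G/Z_G(M)$ is assumed to have height one}.

\subsection{The variety of tori}

Let $m$ be the largest dimension of a torus in $\fm$. Put $T=\mu_p^m$ and $\ft=\Lie T$, and view the characters of $T$ as linear forms on $\ft$. In the affine scheme of homomorphisms of restricted Lie algebras $\iota:\ft\to\fm$, fix a connected component $\cT$ containing an injective one.

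The constant bundle $\fm$ on $\cT$ is a direct sum of weight bundles, with fibres $\fm_\alpha(\iota)$. The nonzero weights that occur are called roots. Since $\fm$ has trivial centre, the kernel of any $\iota\in\cT$ is the common kernel of the roots. Hence all these $\iota$ are injective. By the choice of $m$, the algebra $\fm_0(\iota)/\iota(\ft)$ is $p$-nilpotent. As $\fm$ is not nilpotent, there is at least one root.

\begin{lemma}[cf.\ \cite{fv}]\label{lem:smooth}
The scheme $\cT$ is smooth. Its tangent space at $\iota$ is spanned by the maps $t\mapsto\alpha(t)e$, where $\alpha$ is a root and $e\in\fm_\alpha(\iota)$.
\end{lemma}

\begin{proof}
We must lift commuting toral elements $t_1,\dots,t_m$ across an ideal of square zero. Let $x$ lift $t_1$. Then $x^{[p]}-x$ commutes with $x$ and has zero $p$-th power, so $x^{[p]}$ is a toral lift of $t_1$. Its centralizer is a direct summand lifting that of $t_1$, and we continue inside it.

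A tangent vector is a linear map $\delta:\ft\to\fm$ such that $[\iota t,\delta t']=[\iota t',\delta t]$, and $\delta t=(\ad\iota t)^{p-1}\delta t$ for toral $t$. Decomposing $\delta$ into weights gives the second assertion.
\end{proof}

\begin{lemma}\label{lem:frattini}
For any morphism $\iota:S\to\cT$, there is a finite locally free subgroup $Z_\iota\subset G_S$ centralizing $\iota(T)$, such that $Z_\iota\to(G/M)_S$ is faithfully flat with kernel the height one group of $\fm_0(\iota)$.
\end{lemma}

\begin{proof}
The height one group $G'=G/Z_G(M)$ contains $M$, and $T$ acts trivially on $\Lie(G'/M)$. So the weight zero summand of $\Lie G'_S$ maps onto $\Lie(G'/M)_S$ with kernel $\fm_0(\iota)$. Take the inverse image in $G_S$ of the corresponding subgroup.
\end{proof}

Let $\alpha$ be a root and $e\in\fm_\alpha(\iota)$. Then $e^{[p]}$, and hence $e_s$, commutes with $\iota(\ft)$. By maximality $e_s\in\iota(\ft)$, so $\beta(e_s)$ makes sense for every character $\beta$. We have $\alpha(e_s)=0$, since $e_s$ commutes with $e$. For large $N$, the element $e_s$ is the unique element of $\iota(\ft)$ with $e_s^{[p]^N}=e^{[p]^N}$. Thus \emph{$e_s$ and $e_n$ are regular functions of $(\iota,e)$ on the perfection of the weight bundle}. In particular they commute with specialization.

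We now recall the switching of tori. The smooth one-dimensional unipotent group
$$\{(\phi,c)\in\mathbb G_a\times\langle e^{[p]}\rangle\ :\ c-c^{[p]}=\phi^pe^{[p]}\}$$
is finite \'etale over the $\phi$-line. Let $W_e$ be its identity component. Over a perfect field, $W_e\simeq\mathbb G_a$. If $t$ is toral and $[t,e]=e$, Jacobson's formula gives
\begin{equation}\label{eq:jac}
(t+\phi e)^{[p]}\,=\,t+\phi e+\phi^pe^{[p]}\,.
\end{equation}
It follows that
\begin{equation}\label{eq:switch}
\iota_{\phi,c}(t)\,=\,\iota(t)+\alpha(t)(\phi e+c)
\end{equation}
defines a morphism $W_e\to\cT$. It sends the origin to $\iota$, with tangent vector $t\mapsto\alpha(t)e$.

\begin{lemma}\label{lem:dominant}
There is a dominant morphism $\mathbb A^N\to\cT$ for some $N$.
\end{lemma}

\begin{proof}
Among all morphisms $f:\mathbb A^N\to\cT$, choose one for which the closure $V$ of the image has maximal dimension. Let $L$ be the perfect closure of $k(\mathbb A^N)$, let $\iota\in\cT(L)$ be given by $f$, and let $e$ be a root vector for $\iota$ over $L$. Switching gives a morphism $\mathbb A^1_L\to\cT$ sending $0$ to $\iota$. Multiply the coordinate of $\mathbb A^1_L$ by a suitable polynomial, and replace the coordinates of $\mathbb A^N$ by their $q$-th powers. As $\cT$ is affine, we obtain a morphism $\mathbb A^{N+1}\to\cT$ whose image contains that of $f$. By maximality, $W_e$ maps into $V$. Now $\iota$ is a smooth point of $V$, so Lemma \ref{lem:smooth} gives $\dim V=\dim\cT$.
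\end{proof}

\subsection{The choice of a root}

\begin{definition}
For a root $\alpha$, let $\fw_\alpha\subset\fm$ be the span of the $e_n$, for all $\iota\in\cT(k)$ and $e\in\fm_\alpha(\iota)$. For a character $\beta$, write $\alpha\to\beta$ if $\beta(e_s)\neq0$ for some such pair $(\iota,e)$. Let $\Sigma$ be the group of automorphisms of $T$ preserving $\cT$. Two characters are \emph{conjugate} if they lie in the same $\Sigma$-orbit.
\end{definition}

The group $\Sigma$ preserves roots and arrows, and conjugate roots have the same space $\fw_\alpha$. The characters $\beta$ with $\alpha\not\to\beta$ form a subgroup containing $\alpha$.

\begin{lemma}\label{lem:transv}
If $\alpha\to\beta$, some element of $\Sigma$ sends $\beta$ to $\beta+\alpha$ and fixes every $\gamma$ with $\alpha\not\to\gamma$.
\end{lemma}

\begin{proof}
Choose $(\iota,e)$ with $\beta(e_s)\ne0$. The function $\xi=\beta(c_s)$ on the perfection of $W_e\simeq\mathbb G_a$ satisfies $\xi-\xi^p=\phi^p\beta(e_s)^p$. So it is not constant, and it takes the value $1$. At such a point $\phi=0$. Hence $c$ is a toral element of $\langle e_s\rangle$ with $\beta(c)=1$. By \eqref{eq:switch}, the automorphism $t\mapsto t+\alpha(t)\iota^{-1}(c)$ belongs to $\Sigma$. It acts on characters by $\gamma\mapsto\gamma+\gamma(c)\alpha$.
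\end{proof}

Fix a minimal nonempty set $\Omega$ of roots such that no arrow goes from $\Omega$ to a root outside $\Omega$. Any two elements of $\Omega$ are then joined by an oriented path. \emph{From now on $\alpha$ is a fixed element of $\Omega$.}

\begin{lemma}\label{lem:conj}
All elements of $\Omega$ are conjugate. If there is an arrow in $\Omega$, there is a root $\beta$ with $\alpha\to\beta\to\alpha$.
\end{lemma}

\begin{proof}
Let $\beta\to\gamma$ be an arrow in $\Omega$, and let
$$\gamma\to\gamma_1\to\dots\to\gamma_l=\beta$$
be a shortest return path. If $l=1$, both $\beta$ and $\gamma$ are conjugate to $\beta+\gamma$ by Lemma \ref{lem:transv}. If $l\geq2$, that lemma gives an element of $\Sigma$ sending $\gamma_1$ to $\gamma_1+\gamma$ and fixing $\gamma_2,\dots,\gamma_l$. Since $\beta\to\gamma$, we have $\beta\to\delta$ for some $\delta\in\{\gamma_1,\gamma_1+\gamma\}$. We obtain a shorter cycle
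\begin{equation}\label{eq:cycle}
\beta\to\delta\to\gamma_2\to\dots\to\gamma_l=\beta
\end{equation}
in $\Omega$, with $\delta$ conjugate to $\gamma_1$. In particular a shortest cycle in $\Omega$ has length two, and the second assertion follows from the first.

Suppose that some arrow $\beta\to\gamma$ joins non-conjugate roots, and choose it with $l$ minimal. Then $l\geq2$, and the vertices of \eqref{eq:cycle} are all conjugate. So $\beta,\gamma_1,\gamma_2$ are conjugate. The arrow $\gamma\to\gamma_1$ therefore joins non-conjugate roots, and its return path $\gamma_1\to\gamma_2\to\dots\to\beta\to\gamma$ has length $l$. The same argument applied to this arrow shows that $\gamma$ is conjugate to $\gamma_2$, a contradiction.
\end{proof}

\subsection{Supplements containing the nilpotent parts}

\begin{proposition}\label{prop:stuck}
Let $H\neq G$ be a subgroup with $HM=G$, and put $\fh=\Lie(H\cap M)$. Assume that $\fw_\alpha\subset\fh$. Then the following hold, for every geometric point $\iota$ of $\cT$.
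\begin{enumerate}
\item We have $\fm=\iota(\ft)\oplus\fh$ and $\fm_0(\iota)=\iota(\ft)$. Every root vector has its nilpotent part in $\fh$.
\item The subgroup $H$ is maximal.
\item There is a root $\beta$ with $\alpha\to\beta\to\alpha$.
\item Let $\beta$ be any root. If $e\in\fm_\alpha(\iota)$ and $y\in\fm_\beta(\iota)$ satisfy $\beta(e_s)=\alpha(y_s)=1$, then $(e+y)_n\notin\fh$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\ft_1\subset\ft$ be the common kernel of the roots outside $\Omega$, and put
$$S(\iota)\,=\,\iota(\ft_1)\oplus\bigoplus_{\gamma\in\Omega}\fm_\gamma(\iota)\,,\qquad E(\iota)\,=\,\iota(\ft_1)+\fh\,.$$
For $\gamma\in\Omega$ and $e\in\fm_\gamma(\iota)$, we have $e_s\in\iota(\ft_1)$ by the choice of $\Omega$, and $e_n\in\fh$ by Lemma \ref{lem:conj}. Hence
\begin{equation}\label{eq:incl}
[\fm,\iota(\ft_1)]\,\subset\, S(\iota)\,\subset\, E(\iota)\,.
\end{equation}

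We first work on the dense open subset of $\cT$ where $E$ has maximal rank, so that it is a subbundle of the constant bundle $\fm$. For $z\in\fm$, let $\xi_z$ be the vector field $\iota\mapsto[z,\iota(\cdot)]$. It kills the constant sections, and sends the section $\iota(t)$ to $[z,\iota(t)]$. By \eqref{eq:incl}, it preserves the sections of $E$. Differentiating the relation $[\iota(t),s]=\gamma(t)s$ shows that $\xi_zs-[z,s]$ has weight $\gamma$ if $s$ does. So $\xi_z-\ad z$ preserves the sections of $S$. Applying $\xi_z$ to $[z_1,[\dots,[z_l,s]]]$, we find by induction on $l$ that all such brackets lie in $E$ when $s$ lies in $S$.

Thus, at a $k$-point of this open subset, $E(\iota)$ contains the ideal $\mathfrak i\neq0$ generated by $S(\iota)$. So $E(\iota)=\mathfrak i+\fh$ is a Lie subalgebra. It is restricted, being spanned by two restricted subalgebras. The ideal $\mathfrak i$ is stable under $M$ and $Z_\iota$, hence under $G$ by Lemma \ref{lem:frattini}. It therefore generates $\fm$ as a restricted algebra, and $E(\iota)=\fm$.

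The group $M$ acts transitively on $Y=G/H$. It acts faithfully, because the kernel of the action is normal in $G$ and different from $M$. Since $\iota(\ft)+\fh=\fm$, the commutative group $T$ also acts transitively and faithfully, hence simply transitively. So $H$ has index $p^m$. The same applies to every proper subgroup containing $H$, which proves (2). Also $\dim\ft_1\geq\dim\fm/\fh=m$, so every root lies in $\Omega$. A vector field on $Y$ commuting with $T$ comes from $\ft$, so the weight zero bundle has rank $m$. Now \eqref{eq:incl}, which holds at every geometric point of $\cT$, gives (1).

For any $\iota$, the action of $T$ on $Y$ is thus simply transitive. Let $o\in Y$ be the base point, and let $\chi^\gamma$ be the function of weight $\gamma$ with $\chi^\gamma(o)=1$. These functions form a basis of $\cO(Y)$. A root vector $y$ of weight $\beta$ agrees with $y_s$ at $o$, so
$$y(\chi^\gamma)\,=\,\gamma(y_s)\,\chi^{\gamma+\beta}\,.$$
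In particular $e_s\neq0$ for a nonzero $e\in\fm_\alpha(\iota)$. Some root is nonzero on $e_s$, and Lemma \ref{lem:conj} gives (3).

For (4), put $x=e+y$, $a=\chi^\alpha$ and $b=\chi^\beta$. Then $x(a)=x(b)=ab$. The ideal $(a-b)$ is stable under $x$ and vanishes at $o$. Modulo this ideal $x(a)=a^2$, so $x^i(a)(o)=i!$ for all $i$. Since $x_s\in\langle x^{[p]}\rangle$, we get $x_s(a)(o)=0$ and $x_n(a)(o)=1$. Hence $x_n$ does not vanish at $o$.
\end{proof}

\section{Embedding problems}\label{sec:emb}

\subsection{Lifting and twisting torsors}

The first lemma is the usual d\'evissage for solvable kernels; compare \cite{ot2}.

\begin{lemma}\label{lem:lift}
Let $Z\to\overline Z$ be a faithfully flat homomorphism of finite flat group schemes over $C$. Assume that its kernel has a filtration by flat normal subgroups of $Z$, each quotient being either some $\alpha_V$ or a central $\mu_p^a$. Then a $\overline Z$-torsor on $\fC_j$ lifts to a $Z$-torsor after increasing $j$.
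\end{lemma}

\begin{proof}
A twist of $\alpha_V$ is again of this form. So the successive obstructions lie in groups $H^2(\fC_j,\alpha_{V'})$ and $H^2(\fC_j,\mu_p^a)$. The former vanish, because $\fC_j$ is a tame stack with affine moduli space, so that vector bundles on it have no higher cohomology.

A $\mathbb G_m$-gerbe on $\fC_j$ is trivial over $U$ by Tsen's theorem. A twisted line bundle on $U$ extends to a reflexive twisted sheaf, which is invertible by smoothness. Hence the gerbe is trivial, and $H^2(\fC_j,\mu_p)=\Pic(\fC_j)/p$. The group $\Pic(\fC_j)$ is generated by the divisible group $\Pic(C)$ and by the tautological roots, which become $p$-th powers on $\fC_{j+1}$.
\end{proof}

\begin{proposition}\label{prop:twist}
Let $M$ be a normal subgroup of $G$ of height one, with Lie algebra $\fm$. Let $P$ be a tame $G$-torsor, let $x\in\fm^P_K$, and let $A\subset\operatorname{Aut}(P_K)$ be the height one subgroup with Lie algebra $\langle x\rangle$. There is a tame $G$-torsor $P'$, with the same induced $G/M$-torsor, such that $P'_K$ is the twist of $P_K$ by an $A$-torsor, and
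$$\Mon(P)\subset\Mon(P')\,,\qquad x_n\in\Lie\Mon(P')\otimes_k\Kb\,.$$
\end{proposition}

\begin{proof}
Put $H=\Mon(P)$ and suppose that $x_n\notin\Lie H\otimes\Kb$. It suffices to find a twist $P'$ as in the statement with $\Mon(P')\supsetneq H$. Indeed, $A$ is commutative, so $x$ still belongs to $\fm^{P'}_K$ and we may repeat the construction.

Fix a closed point $u\in U$. The ring of $U'\times_UU'$ is finite projective over $\cO(U)$, and $\cO(G)$ is finite dimensional. So there is an infinitesimal neighbourhood $u_N$ of $u$ such that $c_P$ and its restriction over $u_N$ have the same schematic image.

Since $x_n\neq0$, the minimal relation satisfied by $x$ has the form
$$x^{[p]^{d+1}}\,=\,\sum_{i=1}^da_i\,x^{[p]^i}\,.$$
Extend $P$ to some $\fC_j$. After multiplying $x$ by a nonzero element of $R$, we may assume that the $a_i$ lie in $R$, that $x$ is a section of $\fm^P$ over $\fC_j$, and that it vanishes on $u_N$. Let $\mathcal A$ be the group scheme over $C$ with Lie algebra $\bigoplus_{i=0}^dRx^{[p]^i}$. Let $\lambda:\mathcal A\to\alpha_p$ be given by the coefficient of $x$. By Lemma \ref{lem:cartier}, there is an $\mathcal A$-torsor $Q$ on $C$ such that $\lambda_*Q_K$ is nontrivial.

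Let $P'$ be the twist of $P$ by $Q$ along $\mathcal A_{\fC_j}\to M^P$. It is tame and induces the same $G/M$-torsor. The cocycles of $P$ and $P'$ agree over $u_N$, so $\Mon(P')\supset H$.

Assume that $\Mon(P')=H$. Let $A_0\subset A$ be the stabilizer of the $K$-point of $P_K/H$. Twisting the orbit of this point gives a bijective closed immersion $Q_K/A_0\to P'_K/H$. The target has a $K$-point, so $Q_K$ reduces to $A_0$. Therefore $\lambda$ is nontrivial on $A_0$, and $\Lie H\otimes\Kb$ contains an element $x+\sum_{i\geq1}c_ix^{[p]^i}$. It then contains the nilpotent part $x_n+\sum_{i\geq1}c_ix_n^{[p]^i}$, which generates $\langle x_n\rangle$. This is a contradiction.
\end{proof}

\subsection{Non-commutative kernels}

\begin{proposition}\label{prop:noncomm}
Let $M$ be a non-commutative minimal normal subgroup of $G$ such that $G/Z_G(M)$ has height one. Then every surjection $\ploc(C,D)\to G/M$ lifts to a surjection onto $G$.
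\end{proposition}

\begin{proof}
We use the notation of Section \ref{sec:tori}, and write $\overline P$ for the given torsor.

\smallskip
\emph{A lift with a moving torus.} Choose a dominant morphism $\mathbb A^N\to\cT$ (Lemma \ref{lem:dominant}). Nilpotent parts of root vectors vary continuously. So there are points $\iota_1,\dots,\iota_l$ in the image, and vectors $e_i\in\fm_\alpha(\iota_i)$, such that the $(e_i)_n$ span $\fw_\alpha$. If there is a root $\beta$ with $\alpha\to\beta\to\alpha$, fix one. In that case we take $(\iota_1,e_1)$ general, so that
\begin{equation}\label{eq:general}
\beta((e_1)_s)\neq0\,,\qquad \alpha((y_1)_s)\neq0\ \text{ for some }y_1\in\fm_\beta(\iota_1)\,.
\end{equation}
Pick distinct points $u_i\in U$. By interpolation in $\mathbb A^N$, there is a morphism $\iota:C\to\cT$ with $\iota(u_i)=\iota_i$.

The homomorphism $Z_\iota\to(G/M)_C$ of Lemma \ref{lem:frattini} satisfies the hypothesis of Lemma \ref{lem:lift}. Indeed $\iota(T)$ is central, and $\mathfrak u=\fm_0(\iota)/\iota(\ft)$ is $p$-nilpotent. Over $K$, filter $\mathfrak u$ by repeatedly taking the span of all brackets and $p$-th powers. The saturations over $C$ are stable under the flat group $Z_\iota$, and give quotients of the form $\alpha_V$.

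So $\overline P$ lifts to a $Z_\iota$-torsor on some $\fC_j$. Let $P_0$ be the induced $G$-torsor. The bundle $\fm^{P_0}$ contains the split torus $\iota(\ft)$ and decomposes into weight bundles. Choose a section $e$ of weight $\alpha$ over $U$ with $e(u_i)=e_i$. From now on we regard $\iota$ as a point of $\cT(\Kb)$.

\smallskip
\emph{The first twist.} Apply Proposition \ref{prop:twist} to $P_0$ and $e$. We get a tame lift $P_1$ of $\overline P$. Put $H=\Mon(P_1)$ and $\fh=\Lie(H\cap M)$. Then $HM=G$ and $e_n\in\fh\otimes\Kb$. Specializing $e_n$ at the points $u_i$ gives $\fw_\alpha\subset\fh$.

If $H=G$ we are done. Otherwise Proposition \ref{prop:stuck} applies. In particular $H$ is maximal, and a root $\beta$ was fixed above, with \eqref{eq:general}. By Proposition \ref{prop:twist}, it now suffices to find an element of $\fm^{P_1}_K$ whose nilpotent part is not in $\fh\otimes\Kb$.

\smallskip
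\emph{The second twist.} Call an element or a subspace of $\fm\otimes\Kb$ \emph{rational} if it is defined over $K$ for the form $\fm^{P_1}_K$. We write $\fh$ for $\fh\otimes\Kb$. This subspace is rational, since $P_1$ reduces to $H$.

The form $\fm^{P_1}_K$ is the twist of $\fm^{P_0}_K$ by a torsor under the height one group $A$ with Lie algebra $\langle e\rangle$. This group fixes $e$ and the split torus $\fs=\iota(\ker\alpha)$ pointwise. So $e$ and the toral elements of $\fs$ are rational. We have
$$e\,=\,e_s+e_n\,\in\,\fs\oplus\fh\,,$$
so $e_s$ is rational and $\beta(e_s)\in K$. By \eqref{eq:general} this scalar is nonzero, and we rescale $e$ so that $\beta(e_s)=1$. By Proposition \ref{prop:stuck}(1), the element $e^{[p]}$ is semisimple. Hence $e^{[p]}=e_s^{[p]}\in\fs$ and $\beta(e^{[p]})=1$.

Let $t\in\iota(\ft)$ be toral with $\alpha(t)=1$. The group $A$ preserves the plane spanned by $t$ and $e$, and fixes $t$ modulo $e$. So there is a rational element $t+\phi e$. Since $A$-torsors split over $K^{1/p}$, we have $f=\phi^p\in K$. Consider the rational element
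$$t'\,=\,t+(\phi-f)e\,.$$
Let $V$ be the eigenspace of $\fs$ in $\fm\otimes\Kb$ for the restriction of $\beta$. It is rational and stable under $\theta=\ad t'$. By \eqref{eq:jac}, we have $\theta^p-\theta=f-f^p$ on $V$, that is,
$$(\theta+f)^p\,=\,\theta+f\,.$$
Thus $V$ is spanned by rational eigenvectors of $\theta$.

Let $\iota'\in\cT(\Kb)$ be obtained from $\iota$ by \eqref{eq:switch}, at a point of $W_e$ above $\phi-f$. Since $\langle e^{[p]}\rangle\subset\fs$, the image of $\iota'$ is $\fs\oplus\Kb t'$. For $\iota'$, the vector $e$ still has weight $\alpha$. An eigenvector of $\theta$ in $V$ is a root vector for $\iota'$, whose root $\beta'$ agrees with $\beta$ on $\fs$. In particular $\beta'(e_s)=1$.

Let $\ell$ be the rational linear form with kernel $\fs\oplus\fh$ and $\ell(t')=1$. We also have $\ell(t)=1$, as $\ell(e)=0$. By Proposition \ref{prop:stuck}(1), it follows that $\ell(y)=\alpha(y_s)$ for every root vector $y$ of $\iota$ or of $\iota'$. By \eqref{eq:general}, the form $\ell$ is nonzero on $\fm_\beta(\iota)\subset V$. So $\theta$ has a rational eigenvector $y\in V$ with $\ell(y)=1$. The element $e+y$ is rational, and Proposition \ref{prop:stuck}(4), applied to $\iota'$, shows that $(e+y)_n\notin\fh$.
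\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $C$ be a smooth connected affine curve over an algebraically closed field of characteristic $p>0$, let $D\subset C$ be finite, and put $U=C\setminus D$. Let $N$ be a normal subgroup of an infinitesimal group scheme $G$. Assume that $G$ acts through a group of height one on each of its non-commutative chief factors inside $N$. This holds if $N$ is solvable, and also if $G$ is solvable-by-height-one. Then a surjection
$$\ploc(C,D)\,\longrightarrow\, G/N$$
lifts to a surjection onto $G$ if and only if $d(G)\leq r(U)$.
\end{theorem}

\begin{proof}
A solvable normal subgroup meets a non-commutative minimal normal subgroup trivially, and so centralizes it. This justifies the assertion on solvable-by-height-one groups.

A surjection onto $G$ embeds $\Hom(G,\mu_p)$ in $H^1(U,\mu_p)$, so the inequality is necessary. The inequality and the hypothesis on chief factors both pass to quotients of $G$ by normal subgroups contained in $N$. By induction we may therefore assume that $N$ is a minimal normal subgroup. If it is not commutative, Proposition \ref{prop:noncomm} applies. Otherwise, Lemma \ref{lem:lift} provides a tame lift $P$ of the given torsor $\overline P$.

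Suppose that $N=\alpha_V$. Apply Proposition \ref{prop:twist} to a nonzero element of $V^P_K$. We get a lift whose monodromy group $H$ meets $N$ nontrivially. The intersection is normalized by $HN=G$, so it equals $N$, and $H=G$.

Suppose that $N=\mu_p$. If $\Mon(P)\neq G$, then $\Mon(P)$ is a complement of the central subgroup $N$, so $G\simeq\mu_p\times G/N$. Hence $d(G/N)<r(U)$, and there is a $\mu_p$-torsor $L$ on $U$ which is not induced from $\overline P$. The torsor $L\times_U\overline P$ is tame. Its monodromy group is not the graph of a homomorphism $G/N\to\mu_p$, so it equals $G$.
\end{proof}

\begin{corollary}\label{cor:strong}
Let $U$ be a smooth connected affine curve, and let $\infty$ be any one of its points at infinity. If $G$ is solvable-by-height-one and $d(G)\leq r(U)$, there is a $G$-torsor on $U$ with monodromy group $G$ which is tame at all the other points at infinity.
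\end{corollary}

\begin{proof}
Take $N=G$, and let $C$ be the complement of $\infty$ in the completion of $U$.
\end{proof}

Solvable-by-height-one groups are stable under subgroups, quotients and finite products. Let $\Pi(C,D)$ be the inverse limit of the finite quotients of $\ploc(C,D)$ of this kind.

\begin{corollary}\label{cor:iso}
Assume that $k$ is countable. Then $\Pi(C,D)\simeq\Pi(C',D')$ if and only if $r(C\setminus D)=r(C'\setminus D')$. The same holds for the maximal quotients of height one.
\end{corollary}

\begin{proof}
Call the two groups $\Pi$ and $\Pi'$. The integer $r$ is the dimension of $\Hom(\Pi,\mu_p)$, so the condition is necessary.

For the converse we use Iwasawa's back-and-forth argument \cite{iwa}. As $k$ is countable, each group has countably many finite quotients. Suppose that we are given an isomorphism between finite quotients $\overline G$ of $\Pi$ and $\overline G{}'$ of $\Pi'$. Any finite quotient $G$ of $\Pi$ dominating $\overline G$ has $d(G)\leq r$. By Theorem \ref{thm:main}, the isomorphism lifts to one between $G$ and a quotient of $\Pi'$. Start from the trivial quotients, and alternate the roles of $\Pi$ and $\Pi'$ so as to dominate every finite quotient of each. The limit is an isomorphism.
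\end{proof}

\begin{remark}\label{rem:height}
Let $p>2$, let $G$ be the second Frobenius kernel of $\mathrm{SL}_2$, and let $M$ be the first. The centralizer in $G$ of the diagonal $\mu_p\subset M$ is $\mu_{p^2}$, which does not map onto $G/M$. So Lemma \ref{lem:frattini} needs its hypothesis. We do not know whether Theorem \ref{thm:main} does.
\end{remark}

\appendix

\section{Torsors under a monogenic group of height one}

Let $d\geq0$ and $a_1,\dots,a_d\in R$. Let $\mathcal A$ be the commutative group scheme of height one over $C$ whose Lie algebra has a basis $x_0,\dots,x_d$ with
$$x_i^{[p]}=x_{i+1}\quad(i<d)\,,\qquad x_d^{[p]}=\sum_{i=1}^da_ix_i\,.$$
The coefficient of $x_0$ defines a homomorphism $\lambda:\mathcal A\to\alpha_p$.

\begin{lemma}\label{lem:cartier}
There is an $\mathcal A$-torsor $Q$ on $C$ such that $\lambda_*Q_K$ is nontrivial.
\end{lemma}

\begin{proof}
Put $R'=R^{1/p}$ and $b_i=a_i^{1/p}$, and let $\mathcal C$ be the Cartier operator on $\Omega^1_{R'/k}$. Forms $\omega_0,\dots,\omega_d$ define a connection $d+\sum\omega_ix_i$ on the trivial $\mathcal A$-torsor over $R'$. Write locally $\omega_i=f_i\,dz$. The $p$-curvature is then $\sum_i(\partial_z^{p-1}f_i)x_i+\sum_if_i^px_i^{[p]}$. It vanishes if and only if
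$$\mathcal C\omega_0=0\,,\qquad \mathcal C\omega_i=\omega_{i-1}+b_i\omega_d\quad(1\leq i\leq d)\,.$$
In that case Cartier descent \cite[Theorem 5.1]{katz}, applied to the coordinate algebra, gives an $\mathcal A$-torsor $Q$ over $R$. If $\omega_0=d\phi$, the class of $\lambda_*Q_K$ in $K/K^p$ is $\pm\phi^p$. So we need a solution with $\omega_0\neq0$.

Put $b_{d+1}=-1$, and let $j$ be the least index with $b_j\neq0$. The last $d$ equations express all the $\omega_i$ in terms of $\omega=\omega_d$, and give
$$\omega_0=\mathcal C^{j-1}\Psi(\omega)\,,\qquad\text{where}\quad\Psi(\omega)=-\sum_{i=j}^{d+1}\mathcal C^{i-j}(b_i\omega)\,.$$
We must show that the image of $\Psi$ meets $\ker\mathcal C^j$ outside $\ker\mathcal C^{j-1}$.

Let $V_N$ be the finite dimensional space of forms with poles of order at most $N$ at infinity. The operator $\mathcal C$ turns a pole of order $N$ into one of order at most $N/p+1$. So at a pole of large order, the term $b_j\omega$ dominates in $\Psi(\omega)$. Hence there is a constant $c$ with
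$$\ker\Psi\subset V_c\,,\qquad\Psi(V_N)\subset V_{N+c}\,.$$
After substituting $p^d$-th powers for the coordinates of $V_N$, the map $\Psi$ is a homomorphism of vector groups. Its image is therefore a closed subgroup of $V_{N+c}$, of codimension bounded independently of $N$. Its intersection with $V_{N+c}\cap\ker\mathcal C^j$ has bounded codimension in that space.

On the other hand, $\mathcal C$ is surjective because the curve is affine. Thus $\ker\mathcal C^j/\ker\mathcal C^{j-1}\simeq dR'$ is infinite dimensional, and the codimension of $V_{N+c}\cap\ker\mathcal C^{j-1}$ in $V_{N+c}\cap\ker\mathcal C^j$ tends to infinity with $N$. For large $N$ this gives the required form.
\end{proof}

\end{document}
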